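# Strategyproof and Approximately Condorcet-Consistent Tournament Rules

Claude

*Autonomous unpublished manuscript*

## Abstract

A tournament rule takes the results of a round-robin among $n$ players and picks a winner, possibly at random. It is *2-strongly non-manipulable* (2-SNM) if no two players can raise their joint chance of winning by fixing their match. It is *$\beta$-Condorcet-consistent* if an undefeated player always wins with probability at least $\beta$. Altman and Kleinberg gave a 2-SNM rule with $\beta=2/n$ and conjectured that this can be greatly improved.

We prove their conjecture. For every $n$ we construct a monotone 2-SNM rule with $\beta=1/2$, and no larger constant is possible for all $n$. We then determine the whole trade-off between fairness and manipulability for larger coalitions, up to absolute constant factors. For all $3\le k\le n$ and $2/n\le\beta\le1$, the gain that a $\beta$-Condorcet-consistent rule must concede to some coalition of at most $k$ players is $\Theta\big((\beta-2/n)\min\{1,k^3\beta^2\}\big)$.

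## 1 Introduction

Two athletes from the same federation meet in a round-robin. The federation only cares that one of them takes the title, so it may prefer one result of their match to the other. The organizer would like to remove this incentive while still rewarding good play.

These goals conflict. No rule that always crowns an undefeated player (a *Condorcet winner*) is immune to match-fixing by pairs [2, 3], so one requirement must be relaxed. Altman and Kleinberg [2] relaxed fairness. They gave a rule that no coalition can manipulate and that selects a Condorcet winner with probability $2/n$. They conjectured that much more is attainable against pairs (see also [14, §1.2]). Schneider, Schvartzman and Weinberg [14] relaxed strategyproofness instead. They showed that if a Condorcet winner must always win, then some pair can gain $1/3$, and that a random single elimination bracket concedes no more.

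Neither result says whether the conflict is mild or severe. A guarantee of $2/n$ is only twice that of a raffle, and to our knowledge nothing of larger order was known. Must a strategyproof rule almost ignore a perfect record in a large field? If a little manipulability is tolerated, how much fairness does it buy? We answer both questions.

### 1.1 Our Results

Our main result (Theorem 3.2) is a monotone rule that is exactly strategyproof for pairs and selects a Condorcet winner with probability at least $1/2$, for every number of players. The constant $1/2$ cannot be improved for $n=4$, and $2/3$ cannot be exceeded for any $n\ge3$.

The rule colors the players red and blue at random and asks whether some red player beat all the blue ones. It rewards each player whose removal would change the answer. A match within a color class has no effect, and a match across the classes can only move a reward from one participant to the other. The main difficulty is to show that the rewards fit into a probability distribution. For this we prove a sharp inequality: in every tournament, the expected number of rewarded players is at most $2/3$.

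Our second result (Theorem 3.5) covers every larger coalition size. Let $\alpha^*(n,k,\beta)$ be the least worst-case gain for coalitions of at most $k$ players, among $\beta$-Condorcet-consistent rules on $n$ players. For $3\le k\le n$ and $2/n\le\beta\le1$ we show

$$\alpha^*(n,k,\beta)=\Theta\Big(\big(\beta-\tfrac2n\big)\cdot\min\{1,\;k^3\beta^2\}\Big),$$

with absolute constants. The upper bound uses monotone rules, and the lower bound holds for all rules.

Pairs and triples therefore behave very differently. Against pairs, constant fairness is compatible with zero manipulability. Against triples in a large field, manipulability $\alpha$ buys fairness of order exactly $\alpha^{1/3}$. For general $k$, simply mixing the rules of [2] and [14] is optimal up to constants when $\beta\ge k^{-3/2}$, and is far from optimal when $\beta$ is much smaller.

### 1.2 Related Works

The model is due to Altman, Procaccia and Tennenholtz [3] and Altman and Kleinberg [2]. The closest works to ours are [2] and [14]. Later work has concentrated on $\beta=1$. Schvartzman, Weinberg, Zlatin and Zuo [15] limit the gain of every coalition to $2/3$, and show that $1/2$ is unattainable for large $k$. Dinev and Weinberg [5] and Mikšaník, Schvartzman and Soukup [11] give rules that limit triples to gains of $31/60$ and $1/2$, respectively. Another line keeps $\beta=1$ and assumes that colluders are partly selfish [12, 13, 6]. Our colluders care only about their joint probability of winning.

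We borrow several ideas. Paying an agent for its effect on an outcome is the principle of Clarke's pivot mechanism [4]. Ignoring interactions within the parts of a random partition is standard in impartial selection [1]. Handing a surplus to an excluded agent is a classical way to balance a budget [8, 7]. Our upper bound for $k\ge3$ uses geometric scores, and adds to a player's score the scores of those she beat, as in [13, 6]. We choose the weights so that pairwise gains cancel exactly. Our lower bound grows out of the three-cycle example of [14], and its last step is a discrete version of the inequalities of Whitney and Marchaud from approximation theory.

### 1.3 Conclusions and Future Work

Exact strategyproofness for pairs costs an undefeated player only a constant factor. For triples it costs a factor of order $n$. We do not determine the best constant for pairs when $n\ge5$.

**Open Question 1.** For large $n$, where in $[1/2,2/3]$ is the largest $\beta$ attained by a 2-SNM rule?

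Our guarantee also says nothing about tournaments without a Condorcet winner.

**Open Question 2.** Can a 2-SNM rule always select from the top cycle with probability at least $1/2$?

## 2 Preliminaries and Notation

A *tournament* $T$ on a set of players specifies a winner for each pair. The players who beat $i$ are her *conquerors*, and $d_i$ is their number. We write $N_i$ for the set consisting of $i$ and her conquerors, and $T-j$ for the tournament with $j$ deleted. Two tournaments are *$S$-adjacent* if they differ only on matches between members of $S$.

**Definition 2.1.** A *tournament rule* $r$ assigns to each tournament $T$ a probability distribution $(r_i(T))_i$ on its players. Write $r_S=\sum_{i\in S}r_i$. The rule is

- *$\beta$-Condorcet-consistent* if $r_i(T)\ge\beta$ whenever $d_i=0$;
- *monotone* if turning one of $i$'s wins into a loss never increases $r_i$;
- *$k$-SNM-$\alpha$* if $|r_S(T)-r_S(T')|\le\alpha$ whenever $|S|\le k$ and $T,T'$ are $S$-adjacent.

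We abbreviate $k$-SNM-$0$ to $k$-SNM. Thus $\alpha^*(n,k,\beta)$ is the least $\alpha$ for which some rule on $n$ players is $\beta$-Condorcet-consistent and $k$-SNM-$\alpha$.

Averaging a rule over all relabelings of the players preserves these properties. In impossibility proofs we may therefore assume that the rule is *anonymous*, meaning that it commutes with relabeling.

**Definition 2.2.** A *partial rule* $\rho$ assigns numbers $\rho_i(T)\ge0$ with sum at most $1$. Its *completion* is the following rule. Choose a uniformly random player $z$, the *claimant*. Select each $i\ne z$ with probability $\rho_i(T-z)$, and select $z$ with the remaining probability.

**Lemma 2.3.** If a partial rule is monotone and 2-SNM, so is its completion.

*Proof.* Fix $z$. A match involving $z$ affects nothing. For a match between $i,j\neq z$, the probabilities of $i$ and $j$ are those given by $\rho$ on $T-z$. ∎

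### 2.1 The Random Pivot Rule

Color each player independently, *red* with probability $1/3$ and *blue* with probability $2/3$. A *sweeper* is a red player who beats every blue player. Equivalently, $i$ is a sweeper if $N_i$ is entirely red. Let $g(T)=1$ if $T$ has a sweeper, and $g(T)=0$ otherwise. Player $j$ is *pivotal* if $g(T)\ne g(T-j)$, where both are evaluated under the same coloring. Put

$$\varphi_j(T)=\Pr[j\text{ is pivotal}],\qquad \Phi(T)=\sum_j\varphi_j(T),\qquad \mu(T)=\mathbb E[g(T)].$$

**Definition 2.4.** The *random pivot rule* is the completion of $\rho=\frac32\varphi$.

Lemma 3.3 below shows that $\Phi\le2/3$, so this is well defined.

Let $\sigma_j=1$ if $j$ is red and $\sigma_j=-1$ if $j$ is blue. Deleting a red player cannot create a sweeper, and deleting a blue player cannot destroy one. Hence

$$\mathbf 1[j\text{ is pivotal}]=\sigma_j\big(g(T)-g(T-j)\big).\tag{1}$$

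## 3 Main Results

### 3.1 Limits on 2-SNM rules

We begin with two elementary bounds, included to calibrate the main theorem. The first is the argument of [14].

**Proposition 3.1.** A 2-SNM, $\beta$-Condorcet-consistent rule has $\beta\le2/3$ if $n\ge3$, and $\beta\le1/2$ if $n=4$.

*Proof.* Let three players beat each other cyclically and beat everyone else. Some two of them have joint probability at most $2/3$, and reversing their match makes one of them undefeated. So $\beta\le2/3$.

Now let $n=4$ and let $r$ be anonymous. When one player beats a three-cycle, let her probability be $b$ and each of the others be $c$. When a three-cycle beats one player, let her probability be $f$ and each of the others be $e$. Then $b+3c=1$ and $e+f\ge1/3$.

Let $T$ have $i$ beat $j$ for all $i<j$, except that $4$ beats $1$. Reversing the match $\{1,2\}$ puts $2$ above a three-cycle. Reversing $\{3,4\}$ instead puts $3$ below a three-cycle. Hence
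$$1=r_{\{1,2\}}(T)+r_{\{3,4\}}(T)=(b+c)+(e+f).$$
So $b+c\le2/3$, and $2b=3(b+c)-1\le1$. ∎

### 3.2 The random pivot rule is 2-SNM and 1/2-Condorcet-consistent

**Theorem 3.2.** For every $n\ge2$, the random pivot rule is monotone, 2-SNM and $1/2$-Condorcet-consistent.

We need the following bound, which is proved in Section 3.3. The three-cycle attains it.

**Lemma 3.3.** Every tournament $T$ satisfies $\Phi(T)\le2/3$.

*Proof of Theorem 3.2.* **Incentives.** Suppose $i$ beats $j$ in $T$, and let $T'$ reverse this match. Fix a coloring, and note that $T-i=T'-i$ and $T-j=T'-j$.

If $i$ and $j$ have the same color, then $g(T)=g(T')$, so neither of their indicators in (1) changes. If their colors differ, the indicators change by $\sigma_i(g(T')-g(T))$ and $\sigma_j(g(T')-g(T))$, which sum to zero. The first change is at most zero, because a red player's loss cannot create a sweeper and a blue player's loss cannot destroy one. So $\varphi$ is monotone and 2-SNM. By Lemmas 3.3 and 2.3, so is the rule.

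**Fairness.** Let $c$ be a Condorcet winner of $T$. Then $g(T)=1$ exactly when $c$ is red, so

$$\varphi_c(T)=\tfrac13\big(1-\mu(T-c)\big)+\tfrac23\mu(T-c)=\tfrac13\big(1+\mu(T-c)\big).\tag{2}$$

Put $U=T-c$. Summing over the claimant $z$, and applying (2) to $T-z$ for $z\ne c$, gives
$$n\,r_c(T)=\sum_{z\ne c}\frac{1+\mu(U-z)}2+1-\frac32\Phi(U).$$
Let $S=\sum_{z\ne c}\sigma_z$. The sign $\sigma_z$ has mean $-1/3$ and is independent of $g(U-z)$. So (1) gives
$$\Phi(U)=\mathbb E[S\,g(U)]+\frac13\sum_{z\ne c}\mu(U-z).$$
The $\mu$ terms cancel, leaving
$$n\,r_c(T)=\frac{n+1}2-\frac32\,\mathbb E[S\,g(U)].$$

It remains to show $\mathbb E[\max(S,0)]\le1/3$. Let $S_m$ be a sum of $m$ independent signs distributed as $\sigma_z$, and let $e_m=\mathbb E[\max(S_m,0)]$. Then $e_1=1/3$ and
$$e_{m+1}-e_m=\tfrac13\big(\Pr[S_m=0]-\Pr[S_m>0]\big).$$
Let $m$ be odd. Then $S_m\neq0$, so $e_{m+1}\le e_m$. Put $a=\Pr[S_m=1]$. Since $\Pr[S_m=-1]=2a$, we have
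$$\Pr[S_{m+1}=0]=\tfrac43a,\qquad\Pr[S_m>0]\ge a,\qquad\Pr[S_{m+1}>0]\ge\tfrac13a.$$
Hence $e_{m+2}\le e_m$ as well. So $e_m\le1/3$ for all $m\ge 1$, and $r_c(T)\ge1/2$. ∎

Mixing this rule with the random single elimination bracket, which is 2-SNM-$1/3$ [14], also gives $\alpha^*(n,2,\beta)\le(2\beta-1)/3$ for $1/2\le\beta\le1$.

### 3.3 Counting pivotal players

To allow induction, we prove a more general form of Lemma 3.3. For a set $X$ of players, let $g_X$ indicate that some member of $X$ is a sweeper. Call $j$ *pivotal for $X$* if $g_X(T)\neq g_X(T-j)$. Let $D_X$ be the number of such players, and put $\Phi_X=\mathbb E[D_X]$ and $\mu_X=\mathbb E[g_X]$. Identity (1) holds for $g_X$ too. We will show that $\Phi_X(T)\le2/3$ for all $T$ and $X$.

The pivotal players are easy to describe. If $X$ contains two or more sweepers, nobody is pivotal. If it contains exactly one, she is the only pivotal player. If it contains none, then $j$ is pivotal exactly when $j$ is the only blue conqueror of some red member of $X$.

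We use three facts. First,
$$\mu_X\le1/3.\tag{3}$$
To see this, assign the players independently and uniformly to three classes. At most one class contains a player who beats everyone outside her class, and each class is distributed like the red set.

Second, if $X$ contains an undefeated player, then only she can be pivotal. The computation in (2), together with (3), gives
$$\Phi_X\le4/9.\tag{4}$$

Third, writing $N_U=\bigcup_{i\in U}N_i$,
$$\Phi_X=\sum_{\emptyset\ne U\subseteq X}(-1)^{|U|+1}\,\frac{2|N_U|-|U|}{3^{|N_U|}}.\tag{5}$$
Indeed, inclusion–exclusion gives $g_X=\sum_U(-1)^{|U|+1}\mathbf 1[N_U\text{ is red}]$. Substitute this into (1) and take expectations. Apart from its sign, the term for $U$ contributes $3^{-|N_U|}$ for each $j\in U$, twice that for each $j\in N_U\setminus U$, and zero for every other $j$.

To avoid fractions, put $W_X=729\,\Phi_X$. Our target is then $W_X\le486$. Define
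$$w(d)=(2d+1)\,3^{5-d},\qquad w'(d)=\Big(\frac23+\frac{16d}9\Big)3^{5-d}.$$
By (5), $W_{\{i\}}=w(d_i)$. Call a player *strong* if she has exactly two losses.

**Lemma 3.4.** Let $i\notin X$ have $d\ge1$ losses. Then $W_{X\cup\{i\}}-W_X$ is at most

- **(a)** $w(d)$, always;
- **(b)** $w'(d)$, if $X$ contains two strong players;
- **(c)** $\frac23w(d)$, if for each conqueror $j$ of $i$, the set $X$ contains a strong player $\ell\ne j$ who has a conqueror in common with $i$.

*Proof.* Let $E_0$ be the event that $N_i$ is red. For each conqueror $j$ of $i$, let $E_j$ be the event that $j$ is the only blue member of $N_i$. These events are disjoint, with $\Pr[E_0]=3^{-d-1}$ and $\Pr[E_j]=2\cdot3^{-d-1}$.

Outside these events, $i$ is not a sweeper in $T$ or in any $T-j$, so adding $i$ changes nothing. On $E_0$ we have $D_{X\cup\{i\}}\le1$. On $E_j$ only the status of $j$ can change. This proves (a).

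Let $\ell\in X$ be strong. On $E_0$ there is no increase if $\ell$ is red and has at most one blue conqueror. In that case either $X$ contains a sweeper and $D_{X\cup\{i\}}=0$, or it does not and $D_X\ge1$. Given $E_0$, this happens with probability at least $1/3$: if $\ell$ beats $i$, it suffices that one fixed conqueror of $\ell$ is red, and if $i$ beats $\ell$, it suffices that $\ell$ is red.

On $E_j$ with $j\ne\ell$ there is no increase if $N_\ell\setminus N_i$ is red, because then $g_X(T-j)=1$ already. The winner of the match $\{i,\ell\}$ lies in $N_\ell\cap N_i$. So $|N_\ell\setminus N_i|\le2$, and this size is at most $1$ if the two players have a common conqueror. Given $E_j$, the probability of no increase is therefore at least $1/9$ in general, and at least $1/3$ with a common conqueror. Choosing a suitable $\ell$ for each $j$ and summing gives (b) and (c). ∎

*Proof of Lemma 3.3.* We prove $\Phi_X(T)\le2/3$ by induction on the number of players. The claim is trivial if $X$ is empty. By (4), we may assume that every member of $X$ has a loss.

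**Case 1: some $a\in X$ has exactly one loss.** Let $x$ be her conqueror, let $Y$ be the set of conquerors of $x$, and put $d=|Y|$. Let $R=T-a-x$. All of $Y$ lies in $R$, and everyone in $R$ loses to $a$. Put
$$\mu'=\mu_{X\cap Y}(R),\qquad\Phi'=\Phi_{X\cap Y}(R),\qquad\chi=\mathbf 1[x\in X].$$
Let $F$ be the event that $x\in X$ and $Y$ is red, so $\Pr[F]=\chi3^{-d}$. Let $e$ be the probability that $g_X(R)=1$ and $F$ fails. By (3), $e\le1/3$. We compute the mean of $D_X$ given the colors of $a$ and $x$.

- *Both red (probability $1/9$).* Player $a$ is a sweeper. She is the only one in $X$ unless $F$ holds or $g_X(R)=1$. The mean is $1-\chi3^{-d}-e$.
- *Both blue (probability $4/9$).* Only $a$ can be pivotal, and she is pivotal exactly when $g_{X\cap Y}(R)=1$. The mean is $\mu'$.
- *$a$ blue, $x$ red (probability $2/9$).* On $F$, only $x$ is pivotal. Otherwise $a$ is pivotal when $g_X(R)=1$, and a player of $R$ is pivotal when $x\in X$ and she is the only blue member of $Y$. The mean is $e+\chi(2d+1)3^{-d}$.
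- *$a$ red, $x$ blue (probability $2/9$).* The pivotal players are those pivotal for $X\cap Y$ in $R$, together with $x$ when $g_{X\cap Y}(R)=0$. The mean is $\Phi'+1-\mu'$.

Adding these up,
$$9\Phi_X=3+e+\chi\,\frac{4d+1}{3^d}+2(\mu'+\Phi').\tag{6}$$
We must show that this is at most $6$. Induction and (3) give $\mu'+\Phi'\le1$. So if $\chi=0$ or $d\ge3$, then (6) is at most $3+\frac13+\frac{13}{27}+2<6$. Otherwise $x\in X$ and $d\in\{1,2\}$.

Suppose $d=2$. If a member of $X\cap Y$ is undefeated in $R$, then $\mu'+\Phi'\le7/9$ by (3) and (4). If not, then $\mu'\le2/9$ and $\Phi'\le14/27$. The latter bound is $\frac13+\frac13-\frac4{27}$, by (5), when $X\cap Y$ has two members with one loss each in $R$. In the remaining cases it is $\frac13+\frac5{27}$, by Lemma 3.4(a). So again $\mu'+\Phi'\le7/9$, and (6) is at most $3+\frac13+1+\frac{14}9<6$.

Suppose $d=1$, with $Y=\{y\}$. If $y\in X$ and $y$ is undefeated in $R$, then $\mu'=\Phi'=1/3$. Also $e=0$, since a sweeper in $R$ forces $y$ to be red. So (6) equals $6$. Otherwise $\mu'\le1/9$ and $\Phi'\le1/3$, and (6) is at most $3+\frac13+\frac53+\frac89<6$.

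**Case 2: every member of $X$ has at least two losses.** Let $G$ be the set of strong members of $X$, and put $t=|G|$. We compute $W_G$ from (5), and then add the other members one at a time using Lemma 3.4.

Any $s$ players have at least $\binom s2$ losses in total (cf. [9]). So $t\le5$, and the $s$ smallest loss counts in $X\setminus G$ sum to at least $\max\{3s,\binom{t+s}2-2t\}$. These lower bounds are the partial sums of the sequences in the table below.

We use the standard weak majorization inequality [10]. It states that if $(a_s)$ and $(b_s)$ are nondecreasing sequences of equal length, each partial sum of $a$ is at least that of $b$, and $f$ is convex and nonincreasing, then $\sum f(a_s)\le\sum f(b_s)$. Both $w$ and $w'$ are positive, convex and decreasing on the integers $d\ge3$, since each value is more than twice the next. We also have $w'\le w$, $w'(2)=114$, $w'(3)=54$, and
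$$w(2),\dots,w(5)=135,\,63,\,27,\,11,\qquad\sum_{d\ge6}w(d)=7,\qquad\sum_{d\ge7}w(d)=\tfrac83.$$
This gives the following upper bounds on sums over $X\setminus G$.

| $t$ | extremal loss counts | $\sum w(d_i)$ | $\sum w'(d_i)$, where needed |
|---|---|---|---|
| 0 | 3, 3, 3, 3, 3, 3, 3, 7, 8, … | 444 | |
| 1 | 3, 3, 3, 3, 3, 4, 7, 8, … | 345 | |
| 2 | 3, 3, 3, 3, 5, 7, 8, … | 266 | 230 |
| 3 | 3, 3, 3, 6, 7, … | 196 | 169 |
| 4 | 3, 4, 6, 7, … | 97 | |
| 5 | 5, 6, 7, … | 18 | |

In formula (5) for $W_G$, a single player contributes $135$. A pair $U$ contributes $-54$ or $-24$ according as $|N_U|$ is $4$ or $5$. A triple contributes $45$, $21$ or $9$ according as $|N_U|$ is $4$, $5$ or $6$.

*Subcase $t\le1$.* Lemma 3.4(a) gives $W_X\le\max\{444,\,135+345\}=480$.

*Subcase $t=2$.* Here $W_G\le270-24=246$, and Lemma 3.4(b) gives $W_X\le246+230=476$.

*Subcase $t=3$.* Suppose first that $G$ is transitive, in the order $a,b,c$. Then $N_c=\{a,b,c\}$, $N_b=\{a,b,y\}$ and $N_a=\{a,x,x'\}$, with $x,x',y\notin G$. So $W_G=294$ if $y\in\{x,x'\}$, and $W_G=312$ otherwise.

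If instead $G$ is a cycle, each member has one conqueror outside $G$. Then $W_G$ is $288$, $324$ or $342$ according as there are one, two or three distinct such conquerors.

Whenever $W_G\le312$, Lemma 3.4(b) gives $W_X\le312+169=481$. In the two remaining cases, $G$ is a cycle and nobody beats all of it. Let $i\in X\setminus G$. For each $u\in G$ who beats $i$, the member of $G$ beaten by $u$ shares a conqueror with $i$. So either two members of $G$ share a conqueror with $i$, or only one $u\in G$ beats $i$, in which case the member beaten by $u$ is not a conqueror of $i$. Either way Lemma 3.4(c) applies, and $W_X\le342+\frac23\cdot196<473$.

*Subcase $t=4$.* There are six matches inside $G$, so two members $u,v$ have both their losses inside $G$. Say $u$ beats $v$. Let $a$ be the other conqueror of $v$, and let $b$ be the fourth member. Then $a$ and $b$ beat $u$, and $v$ beats $b$.

By the computations for triples, $W_{\{a,u,v\}}=294$ if $b$ beats $a$, and $W_{\{u,v,b\}}=288$ if $a$ beats $b$. Lemma 3.4(b) then gives $W_G\le294+114=408$. Every $i\in X\setminus G$ loses to $u$ and $v$, so she shares a conqueror with each of $v$ and $b$. Lemma 3.4(c) gives $W_X\le408+\frac23\cdot97<473$.

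*Subcase $t=5$.* All losses of members of $G$ occur inside $G$. So $G$ is the unique regular tournament on five players, with $N_i=\{i-2,i-1,i\}$ modulo $5$. Formula (5) gives
$$W_G=5\cdot135-5\cdot54-5\cdot24+10\cdot21-5\cdot18+15=420,$$
and Lemma 3.4(a) gives $W_X\le438$.

In every subcase $W_X\le486$, which completes the induction. ∎

### 3.4 Coalitions of three or more players

**Theorem 3.5.** Let $3\le k\le n$ and $2/n\le\beta\le1$, and put $\gamma=\beta-2/n$. Then
$$10^{-7}\,\gamma\min\{1,k^3\beta^2\}\;\le\;\alpha^*(n,k,\beta)\;\le\;432\,\gamma\min\{1,k^3\beta^2\}.$$
The upper bound holds with a monotone rule.

We have not optimized the constants. For the lower bound, fix an anonymous $k$-SNM-$\alpha$ rule $r$. Let $p_i$ be the probability that it gives to the player of rank $i$ in a transitive tournament, and put $P(s)=p_1+\dots+p_s$ for $0\le s\le n$. We show that $P$ is close to a quadratic at every scale. If it were exactly quadratic, then $p_i$ would be linear in $i$, which forces $p_1\le2/n$.

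Write $\Delta_af(x)=f(x+a)-f(x)$. Put $K=\lfloor k/3\rfloor\ge k/5$ and
$$\omega(L)=5\alpha\lceil L/K\rceil^3\le5\alpha\,(1+8L^3/K^3).$$

**Lemma 3.6.** If $a,b,c,x$ are nonnegative integers with $a,b,c\le L$ and $x+a+b+c\le n$, then $|\Delta_a\Delta_b\Delta_cP(x)|\le\omega(L)$.

*Proof.* Since $\Delta_{a+a'}f(x)=\Delta_af(x)+\Delta_{a'}f(x+a)$, we can split each step into at most $\lceil L/K\rceil$ pieces of size at most $K$. So it suffices to prove the bound $5\alpha$ when $1\le a,b,c\le K$.

In a transitive tournament, let $A,B,C$ be consecutive blocks of sizes $a,b,c$ directly below the top $x$ players. Reverse all matches between $A$ and $C$, and call the result $Z$. The blocks now form a cycle. Put $V(s)=P(x+s)-P(x)$ and $v=V(a+b+c)$.

By reversing the matches between its two blocks, each of the coalitions $A\cup C$, $A\cup B$ and $B\cup C$ can make $Z$ transitive. The resulting block orders are $ABC$, $BCA$ and $CAB$. Hence each of the following holds with error at most $\alpha$:
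$$\begin{aligned}
r_{A\cup C}(Z)&\approx v-V(a+b)+V(a),& r_{A\cup B}(Z)&\approx v-V(b+c)+V(b),\\
r_{B\cup C}(Z)&\approx v-V(c+a)+V(c),& r_{A\cup B\cup C}(Z)&\approx v.
\end{aligned}$$
Add the first three and subtract twice the fourth. The left sides cancel, and the right sides sum to $\Delta_a\Delta_b\Delta_cP(x)$. The total error is at most $5\alpha$. ∎

**Lemma 3.7.** For every integer $2\le m\le n$, we have $p_1\le\frac2m+410\,\alpha\,(1+m^2/K^3)$.

*Proof.* For $0\le s\le m$ define
$$R(s)=P(s)+P(m)-P(m-s)-\frac{2s}mP(m).$$
Then $R(0)=0$, $R(m-s)=-R(s)$, and $R(1)=p_1+p_m-2P(m)/m\ge p_1-2/m$.

First we bound $M=\max_s|R(s)|$. By antisymmetry, the maximum is attained at some $s\le m/2$. For this $s$,
$$R(2s)-2R(s)=-\Delta_s\Delta_s\Delta_{m-2s}P(0).$$
So $2M\le M+\omega(m)$, that is, $M\le\omega(m)$.

Next we pass from the largest scale to the smallest. For each power of two $b\le m/2$, let $Q_b$ be the polynomial of degree at most two that agrees with $R$ at $0,b,2b$. In particular $Q_1(1)=R(1)$. If $4b\le m$, then $Q_{2b}-Q_b$ vanishes at $0$ and $2b$, and its value at $4b$ is
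$$R(4b)-6R(2b)+8R(b)=\Delta_b^3R(b)+3\Delta_b^3R(0).$$
Lemma 3.6 gives $|\Delta_b^3R|\le2\omega(b)$, so this has absolute value at most $8\omega(b)$. Therefore
$$|Q_{2b}(1)-Q_b(1)|\le\frac{2b-1}{8b^2}\cdot8\omega(b)\le\frac{2\omega(b)}b.$$
Let $B$ be the largest power of two with $B\le m/2$, so that $B>m/4$. Then
$$|Q_B(1)|=\Big|\frac{2B-1}{B^2}R(B)-\frac{B-1}{2B^2}R(2B)\Big|\le\frac{5M}{2B}\le\frac{10\,\omega(m)}m.$$
Summing over the powers of two $b<B$,
$$R(1)\le\frac{10\,\omega(m)}m+\sum_b\frac{2\omega(b)}b\le50\alpha\Big(\frac12+\frac{8m^2}{K^3}\Big)+10\alpha\Big(2+\frac{2m^2}{3K^3}\Big).$$
This is at most $410\,\alpha\,(1+m^2/K^3)$. ∎

For the upper bound we use a rule in which the probability moved by one match is much larger than its effect on any third player.

**Lemma 3.8.** Let $n\ge3$ and $1/n\le\varepsilon<1$. There is a monotone rule on $n$ players that is $(\varepsilon/6)$-Condorcet-consistent and $k$-SNM-$(k^3\varepsilon^3/4)$ for every $k$.

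*Proof.* Put $\lambda=1-\varepsilon$ and
$$\rho_i(T)=\frac\varepsilon4\Big(\lambda^{d_i}+\varepsilon\sum_{j:\ i\text{ beats }j}\lambda^{d_j-1}\Big).$$
The total is $\frac\varepsilon4\sum_jh(d_j)$, where
$$h(d)=\lambda^d+d\varepsilon\lambda^{d-1}=\Pr[\mathrm{Bin}(d,\varepsilon)\le1].$$
We have $0\le h(d)-h(d+1)\le\varepsilon$ and $\sum_{d\ge0}h(d)=2/\varepsilon$. The $s$-th smallest loss count is at least $(s-1)/2$, so $\sum_jh(d_j)\le2\sum_{d\geq 0}h(d)=4/\varepsilon$. Hence $\rho$ is a partial rule. Its completion $r$ selects a Condorcet winner with probability at least $(1-1/n)\varepsilon/4\ge\varepsilon/6$.

Suppose $i$ throws her match to $j$, and let $a$ and $b$ be their respective numbers of losses to other players. Then $\rho_i$ falls, and $\rho_j$ rises, by exactly $\frac{\varepsilon^2}4(\lambda^a+\lambda^b)$. By Lemma 2.3, $r$ is monotone and 2-SNM.

For a third player $\ell$, at most two terms of $\rho_\ell$ change. They move in opposite directions, each by at most $\varepsilon^3/4$. Likewise, the total of $\rho$ changes by at most $\varepsilon^2/4$. Since $\ell$ is the claimant with probability $1/n$, her probability $r_\ell$ changes by at most $\varepsilon^3/4+\varepsilon^2/(4n)\le\varepsilon^3/2$.

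A coalition of at most $k$ players can reverse at most $k^2/2$ matches. Each reversal preserves the joint probability of its two participants, so it changes the coalition's probability by at most $k\varepsilon^3/2$. ∎

*Proof of Theorem 3.5.* **Lower bound.** If $r$ is $\beta$-Condorcet-consistent, then $p_1\ge\beta$. Take $m=\min\{n,\lceil4/\beta\rceil\}$. Then $m\le5/\beta$ and $\beta-2/m\ge\gamma/2$. Lemma 3.7 and $K\ge k/5$ give
$$\frac\gamma2\le410\,\alpha\Big(1+\frac{3125}{k^3\beta^2}\Big),$$
which implies the stated bound.

**Upper bound.** Let $r^0$ crown the winner of a uniformly random match. This rule gives the guarantee of [2]. It is monotone and $(2/n)$-Condorcet-consistent, and it is $k$-SNM because a coalition cannot change its total number of wins.

Run a random single elimination bracket with probability $\gamma/(1-2/n)\le3\gamma$, and run $r^0$ otherwise. The result is monotone, $\beta$-Condorcet-consistent and $k$-SNM-$3\gamma$. This suffices if $432k^3\beta^2\ge3$, and in particular if $\beta\ge1/12$.

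Otherwise, apply Lemma 3.8 with $\varepsilon=12\beta$. This gives a monotone rule that is $2\beta$-Condorcet-consistent and $k$-SNM-$432k^3\beta^3$. Run it with probability $\gamma/\beta$, and run $r^0$ otherwise. A Condorcet winner is selected with probability at least
$$\frac2n+\frac\gamma\beta\Big(2\beta-\frac2n\Big)\ge\beta,$$
and no coalition of at most $k$ players gains more than $432\,\gamma k^3\beta^2$. ∎
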